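\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bb}[1]{\mathbf{#1}}

\begin{document}

\title[A short proof of Blow-semialgebraic finiteness]
{A short proof of finiteness on Blow-semialgebraic triviality
for 3-dimensional algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Koike proved that a family of real algebraic sets of dimension 3
becomes Blow-semialgebraically trivial, consistently with a compatible
filtration, after a finite partition of the parameter space.
We give a short proof of this theorem, together with its stronger
conclusions for lower dimensions and for isolated singularities.
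The trivialisation is obtained by triangulating a function and taking
cones. Whitney stratifications, Thom's Isotopy Lemmas and the
flattening theorem are not used.
\end{abstract}

\maketitle

Given a family of real algebraic sets, one would like to cut the
parameter space into finitely many pieces over which the family has a
trivialisation that lifts to a resolution of singularities.
For nonsingular fibres there is a Nash trivialisation
(M.~Coste and M.~Shiota \cite{CS}).
For isolated singularities a Nash trivialisation of the resolution
descends (T.~Fukui, S.~Koike and M.~Shiota \cite{FKS},
S.~Koike \cite{K0}; see K.~M.~Demdah \cite{D} for a proof using real
spectra). Koike \cite{K} treated arbitrary singularities in dimension
at most 3. Our aim is to give a simpler proof of his theorem.

Fix a nonsingular algebraic variety $N\subset\R^m$ of dimension $n$,
an algebraic (or merely semialgebraic) set $J\subset\R^a$, and the
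restriction $F:N\times J\to\R^k$ of a polynomial mapping.
Write $f_t=F(\cdot,t)$, and $F_Q=F|_{N\times Q}$ for $Q\subset J$.
Let $S(f_t)$ be the set where $df_t$ is not surjective, and put
$\dim\emptyset=-1$. A \emph{Nash open simplex} is a Nash manifold
Nash diffeomorphic to an open simplex. The other terms are recalled
in \S 1.

\begin{main}[Koike \cite{K}]
Suppose that $\dim f_t^{-1}(0)\le 3$ for all $t\in J$.
Then $J$ is a finite disjoint union of Nash open simplices $Q$, each
with the following properties. The numbers
\[
d=\dim f_t^{-1}(0),\qquad c=\dim\,(f_t^{-1}(0)\cap S(f_t))
\]
are constant on $Q$, the set $V=F_Q^{-1}(0)$ has a Nash trivial
simultaneous resolution in $N\times Q$, and:
\begin{enumerate}
\item if $d\le 0$ or $c=-1$, then $(N\times Q,V)$ is Nash trivial
over $Q$;
\item if $d\le 1$ or $c\le 0$, then $(N\times Q,V)$ admits a Blow-Nash
trivialisation;
\item if $d\le 2$ or $c\le 1$, then $(N\times Q,V)$ admits a
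Blow-semialgebraic trivialisation;
\item if $d=3$, then $V$ admits a Blow-semialgebraic trivialisation
consistent with a compatible filtration.
\end{enumerate}
\end{main}

Assertions (1)--(3) contain the entries of table $(*)$ of \cite{K} to
which the original statement refers. We prove them as well, and use no
result of \cite{K}.

The difficulty in (4) is that a resolution map identifies points along
surfaces, and may contract curves on them. In \cite{K} each exceptional
surface is handled by the method of C.~Sabbah \cite{Sa1,Sa2}, which
rests on flattening and on stratifications \emph{sans \'eclatement},
and by Shiota's semialgebraic Isotopy Lemmas \cite{Sh}. The resulting
trivialisations are matched along the intersections of the surfaces,
and the lower-dimensional parts of $V$ are attached case by case.
We know of no other proof of (4). The related finiteness problem for
mappings defined on a Nash surface is studied by Koike and Shiota
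\cite{KS}.

We keep one idea of Sabbah and Koike: a mapping from a \emph{smooth}
surface can be improved by a modification of the target which changes
the source over only finitely many points. The rest of the argument is
simplified in three ways.
First, we separate by blowings-up the exceptional surfaces whose images
are surfaces, so that there is nothing to match. The modification then
comes from an elementary property of valuations.
Second, everything that lies over a curve is controlled by a single
real function. Functions can be triangulated, and the cone construction
preserves affine functions; this replaces the Isotopy Lemmas of Thom.
Third, we trivialise the disjoint union of the resolutions of all the
terms of the filtration at once. This removes the case analysis and
gives a little more than (4), namely one trivialisation of $V$ which
lifts to the whole of every strict transform.

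Besides basic algebraic and semialgebraic geometry we quote four
theorems: Hardt's triviality theorem, the triangulation of functions,
Hironaka's desingularisation and, for the Nash assertions, the proper
Nash Isotopy Lemma of \cite{FKS}. They are stated in \S 1.
In \S 2 we prove a criterion for triviality of a family of mappings.
In \S 3 we construct the resolutions and the modification, and in \S 4
we deduce the Main Theorem.

\section{Preliminaries.}

\subsection{Families and trivialisations.}
In \S\S 1--2 all real sets are semialgebraic, and all mappings between
them are semialgebraic and continuous. Let $Q$ be a Nash open simplex.
A \emph{family} is a mapping $q:X\to Q$, with fibres $X_t$. It is
\emph{proper} if $q$ is proper. Mappings of families commute with the
projections.

A \emph{trivialisation} of $X$ is a mapping $X\times Q\to X$,
$(x,t)\mapsto\tau_t(x)\in X_t$, with $\tau_t|_{X_t}=\mathrm{id}$ and
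$\tau_s\tau_t=\tau_s$. For a fixed $t_0\in Q$, this is the same as a
$t$-level preserving homeomorphism $X_{t_0}\times Q\to X$ which is the
identity over $t_0$. We say that $\tau$ \emph{preserves} $A\subset X$
if $\tau_t(A)\subset A$ for all $t$. It then preserves $X\setminus A$
too. We say that $\tau$ \emph{respects} a mapping $g$ defined on $X$ if
\[
q(x)=q(x'),\ g(x)=g(x')\quad\Longrightarrow\quad
g(\tau_tx)=g(\tau_tx')\ \text{ for all } t\in Q.
\]

\begin{lem}\label{descent}
Let $g:X\to Y$ be a proper surjective mapping of families.
A trivialisation $\tau$ of $X$ which respects $g$ induces a
trivialisation $\sigma$ of $Y$ with $\sigma_tg=g\tau_t$.
If $\tau$ preserves $A$, then $\sigma$ preserves $g(A)$.
\end{lem}

\begin{proof}
The formula defines $\sigma$, with semialgebraic graph. It is
continuous because $g\times\mathrm{id}_Q$ is a closed surjection, hence
a quotient map. The other assertions follow from the formula.
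\end{proof}

\subsection{Semialgebraic properties.}
Every semialgebraic set is a finite disjoint union of Nash open
simplices \cite[\S 2.9]{BCR}. To \emph{shrink} $Q$ means to remove a
subset of smaller dimension so that finitely many disjoint Nash open
simplices, open in $Q$, remain, and to replace $Q$ by each of them in
turn. In particular, given a finite partition of $Q$, we may assume
after shrinking that $Q$ lies in one of its pieces.

\begin{thm}[Hardt \cite{H2}]\label{hardt}
For any mapping $g:X\to Y$ there is a finite partition of $Y$ into sets
$Y_i$ such that $g^{-1}(Y_i)$ is semialgebraically homeomorphic over
$Y_i$ to the product of $Y_i$ and a fibre.
\end{thm}

Thus a mapping with finite fibres is injective on each piece of some
finite partition of its source.

\begin{thm}[Triangulation of functions; Shiota \cite{Sh},
Coste \cite{C1,C2}]\label{triang}
Let $X$ be a closed and bounded semialgebraic set over a real closed
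field $R$, and $h:X\to R$ a continuous semialgebraic function.
There are a finite simplicial complex $K$ over $R$ and a semialgebraic
homeomorphism $\Phi:|K|\to X$ such that $h\Phi$ is affine on each
simplex. Finitely many given semialgebraic subsets of $X$ can be made
unions of images of open simplices.
\end{thm}

Parameters are added in the usual way (cf.\ \cite{C1}).

\begin{lem}\label{param}
Let $X$ be a proper family, $h:X\to\R$ a function, and $\mathcal A$ a
finite collection of subsets of $X$. After shrinking $Q$, we can
identify the family $X$ with $|K|\times Q$, for a finite complex $K$,
so that:
\begin{enumerate}
\item each member of $\mathcal A$ is the product of $Q$ and a union of
open simplices;
\item for every $t$, the function $h(\cdot,t)$ has the same level sets
as a fixed simplicial mapping $\ell:|K|\to\R$, where $\R$ is subdivided
by the integers.
\end{enumerate}
In particular, some trivialisation of $X$ respects $h$ and preserves
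the members of $\mathcal A$.
\end{lem}

\begin{proof}
Let $\alpha$ be a point of the real spectrum of $Q$, that is, an
ultrafilter of semialgebraic subsets. Apply Theorem \ref{triang} to the
fibres at $\alpha$ of $X$, $h$ and $\mathcal A$, over the real closed
field of $\alpha$. Let $\gamma_0<\dots<\gamma_l$ be the values of the
function at the vertices. Cut the simplices along these levels,
triangulate the resulting convex cells without new vertices, and
realise this complex $K$ with rational vertices. Let $\ell$ take the
value $i$ at the vertices of level $\gamma_i$. Then (1) and (2) hold in
the fibre at $\alpha$.

A homeomorphism between fibres at $\alpha$ comes from a homeomorphism
of families over a member of $\alpha$, and first-order properties of
the fibre at $\alpha$ hold over a member of $\alpha$
\cite[\S 7.4]{BCR}. By compactness of the real spectrum, finitely many
of the sets so obtained cover $Q$.
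\end{proof}

\subsection{Desingularisation and Nash isotopy.}
Bold letters denote \emph{varieties}, by which we mean reduced
quasi-projective schemes over a field, possibly reducible.
Submanifolds or smooth subvarieties have \emph{normal crossings} if
those through any given point are defined there by disjoint subsets of
a system of local coordinates.

\begin{thm}[Hironaka \cite{Hi}; see also \cite{BM,T}]\label{hironaka}
In characteristic zero, let $\bb U$ be a dense open subset of a smooth
projective variety $\bb W$, and let $\bb Y\subset\bb U$ be closed,
smooth and of pure dimension. There is a composite
$\Pi:\bb M\to\bb W$ of blowings-up with smooth centres lying over
$\bb W\setminus\bb U$ with the following properties.
The set $\bb D=\Pi^{-1}(\bb W\setminus\bb U)$ is a divisor with smooth
irreducible components $\bb D_i$, the closure $\bb X$ of
$\Pi^{-1}(\bb Y)$ is smooth, and $\bb X$ and the $\bb D_i$ have normal
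crossings.
\end{thm}

This is principalisation of the ideal of $\bb W\setminus\bb U$,
followed by embedded desingularisation of the closure of $\bb Y$
relative to the resulting divisor.

\begin{thm}[Fukui--Koike--Shiota \cite{FKS}]\label{fks}
Let $q:M\to Q$ be a proper Nash submersion, and let $M_1,\dots,M_l$ be
closed Nash submanifolds of $M$ with normal crossings. If $q$ is a
submersion on each $M_i$ and on all their intersections, then $M$ has a
Nash trivialisation which preserves every $M_i$.
\end{thm}

\subsection{Blow-trivialities and compatible filtrations.}
We recall the definitions of \cite[\S 1]{K}. Let $V\subset N\times Q$
be an algebraic subset with fibres of dimension $d$. Its \emph{main
part} $MV$ consists of the points where the local dimension is
$\dim V$.

A \emph{simultaneous resolution} of $V$ is a finite composite
$\Pi:\mathcal M\to N\times Q$ of blowings-up with smooth Nash centres,
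subject to three conditions.
First, $\Pi$ is an isomorphism over $V\setminus T$, for a Nash set
$T\subset V$ with $\dim T_t<d$ for all $t$.
Second, the strict transform $V'$, the closure of
$\Pi^{-1}(MV\setminus T)$, is a Nash submanifold, the critical set of
$\Pi$ is a union of smooth Nash divisors, and $V'$ and these divisors
have normal crossings.
Third, $V'$, the divisors and all their non-empty intersections map
submersively onto $Q$.
The resolution is \emph{algebraic} if its centres are, and \emph{Nash
trivial} if a Nash trivialisation of $\mathcal M$ preserves $V'$ and
the divisors.

A \emph{Blow-semialgebraic trivialisation} of $(N\times Q,V)$ is a
trivialisation of such an $\mathcal M$ which induces a trivialisation
of $N\times Q$ preserving $V$. It is \emph{Blow-Nash} if it is a Nash
trivialisation of the resolution as just defined.

A filtration $V=V^{(0)}\supset\dots\supset V^{(r)}$ by algebraic
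subsets of strictly decreasing dimensions is \emph{compatible} if
$V=\bigcup_jMV^{(j)}$ and
\[
\emptyset\ne V^{(j)}\setminus\bigcup_{i\le j}MV^{(i)}\subset V^{(j+1)}
\qquad(0\le j<r).
\]
A trivialisation $\sigma$ of $V$ is \emph{Blow-semialgebraic consistent
with} this filtration if the following holds for every $j$. There are
an algebraic simultaneous resolution of $V^{(j)}$ and a trivialisation
of its strict transform which induces a trivialisation of $MV^{(j)}$,
equal to $\sigma$ on $MV^{(j)}\setminus\bigcup_{i<j}MV^{(i)}$.

\section{Triviality criterion for a family of mappings.}

We need three lemmas. The first reduces a mapping onto a curve to a
function.

\begin{lem}\label{curve}
Let $\pi:X\to Y$ be a mapping of families, and let $\Gamma\subset Y$
have fibres of dimension at most $1$. After shrinking $Q$, there are a
function $h:Y\to\R$ and a finite partition of $\Gamma$ into sets
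$\Gamma_i$ on which $(h,q)$ is injective. Consequently, a
trivialisation of $X$ which respects $h\pi$ and preserves each
$\pi^{-1}(\Gamma_i)$ respects $\pi$ on $\pi^{-1}(\Gamma)$.
\end{lem}

\begin{proof}
Each $\Gamma_t$ is a finite union of points and connected Nash arcs in
the Euclidean space containing $Y$. A general linear form is
non-constant on each arc, and so has finite fibres on $\Gamma_t$.
Choose a form $\lambda_t$ with finite fibres on $\Gamma_t$
semialgebraically in $t$. After shrinking it is continuous in $t$.
Put $h(y)=\lambda_{q(y)}(y)$. Then $(h,q)$ has finite fibres on
$\Gamma$, and Theorem \ref{hardt} gives the partition.
\end{proof}

The second is the Alexander trick in the presence of a function.

\begin{lem}\label{extend}
Let $X$, $h$ and $\mathcal A$ be as in Lemma \ref{param}, and let
$\Sigma\subset X$ be closed. After shrinking $Q$, there is a finite
collection $\mathcal B$ of subsets of $\Sigma$ with the following
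property, which persists under further shrinking. Every trivialisation
of $\Sigma$ which respects $h$ and preserves the members of
$\mathcal B$ extends to a trivialisation of $X$ which respects $h$ and
preserves the members of $\mathcal A$.
\end{lem}

\begin{proof}
Apply Lemma \ref{param} to $\mathcal A\cup\{\Sigma\}$. Then
$X=|K|\times Q$ and $\Sigma=|L|\times Q$ for a subcomplex $L$, and we
may replace $h$ by $\ell$. Let $\mathcal B$ consist of the sets
$\Delta\times Q$, where $\Delta$ is a simplex of $L$.

Let $\tau$ be a trivialisation of $\Sigma$ as in the statement.
Fix $t_0$ and write $\tau_t(x,t_0)=(u_t(x),t)$. Thus $u_t$ is an
isotopy of $|L|$, with $u_{t_0}=\mathrm{id}$, which maps each simplex
onto itself. By Lemma \ref{descent} we have $\ell u_t=\theta_t\ell$ for
an isotopy $\theta_t$ of the subcomplex $\ell(|L|)$ of $\R$, which
again maps each simplex onto itself. Extend $\theta_t$ to $\R$ by the
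identity.

We first lift $\theta_t$ to $|K|$. If $\ell(x)$ is an integer, put
$w_t(x)=x$. If $\ell(x)=i+s$ with $i$ an integer and $0<s<1$, then $x$
is uniquely of the form $(1-s)x_0+sx_1$, where $x_0,x_1$ lie in the
smallest simplex containing $x$, $\ell(x_0)=i$ and $\ell(x_1)=i+1$. Put
\[
w_t(x)=(1-s')x_0+s'x_1,\qquad\text{where } i+s'=\theta_t(i+s).
\]
Since $\theta_t$ fixes the integers, $w_t$ is an isotopy of $|K|$.
It maps each simplex onto itself, and $\ell w_t=\theta_t\ell$.

The isotopy $v_t=w_t^{-1}u_t$ of $|L|$ satisfies $\ell v_t=\ell$.
Extend it over the remaining simplices $\Delta$ in order of increasing
dimension, fixing the vertices and coning from the barycentre $b$:
\[
v_t((1-s)b+sx)=(1-s)b+s\,v_t(x)
\qquad(x\in\partial\Delta,\ 0\le s\le 1).
\]
As $\ell$ is affine on $\Delta$, we still have $\ell v_t=\ell$.
Hence $w_tv_t$ is a semialgebraic isotopy of $|K|$ which extends $u_t$,
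maps each simplex onto itself and satisfies $\ell w_tv_t=\theta_t\ell$.
It defines the required trivialisation.
\end{proof}

The third lifts a trivialisation through a finite mapping, in the
spirit of Hardt's triangulation of light mappings \cite{H1}.

\begin{lem}\label{finite}
Let $g:G\to W$ be a mapping of proper families, and suppose that $g$
has finite fibres. Let $h:W\to\R$ be a function and $\mathcal B$ a
finite collection of subsets of $G$. After shrinking $Q$, some
trivialisation of $G$ respects both $g$ and $hg$ and preserves the
members of $\mathcal B$.
\end{lem}

\begin{proof}
By Theorem \ref{hardt} and triangulation, we may regard $W$ as a finite
union of open simplices over each of which $g$ is a trivial covering.
Let $\rho:\Delta\to G$ be a sheet over one of them, and $C$ the closure
of $\rho(\Delta)$ in $G$. For $w\in g(C)$ we have
\[
C\cap g^{-1}(w)=\bigcap_{\varepsilon>0}
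\overline{\rho(\{z\in\Delta:|z-w|<\varepsilon\})}.
\]
The sets on the right are connected, by convexity. They are compact for
small $\varepsilon$, since $g$ is proper and $W$ is locally compact.
So the finite set on the left is connected, and is a single point.
We obtain finitely many closed sets $C_i$ covering $G$, each mapped by
$g$ homeomorphically onto its image.

By Lemma \ref{param}, take a trivialisation $\sigma$ of $W$ which
respects $h$ and preserves all the sets $g(C_i)$, $g(C_i\cap C_j)$ and
$g(C_i\cap B)$, $B\in\mathcal B$. The trivialisations
$(g|_{C_i})^{-1}\sigma_t\,g$ of the $C_i$ agree on the intersections
$C_i\cap C_j$. They glue to the required trivialisation of $G$.
\end{proof}

We combine these lemmas as follows.

\begin{prop}\label{criterion}
Let $\pi:X\to Y$ be a mapping of proper families. Suppose given closed
sets $\Theta\subset\Sigma\subset X$, a set $\Gamma\subset Y$, and a
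mapping $\varphi:\Sigma\setminus\Theta\to P$ to a compact set, such
that:
\begin{enumerate}
\item[(a)] $\Theta_t$ is finite and $\dim\Gamma_t\le 1$ for all $t$;
\item[(b)] $(\pi,\varphi):\Sigma\setminus\Theta\to Y\times P$ has
finite fibres;
\item[(c)] if $x\ne x'$ and $\pi(x)=\pi(x')\notin\Gamma$, then
$x,x'\in\Sigma\setminus\Theta$ and $\varphi(x)=\varphi(x')$.
\end{enumerate}
Then, after shrinking $Q$, there is a trivialisation of $X$ which
respects $\pi$ and preserves finitely many subsets given in advance.
\end{prop}

\begin{proof}
Take $h$ and the $\Gamma_i$ from Lemma \ref{curve}. Let $\mathcal A$
consist of the given subsets and the $\pi^{-1}(\Gamma_i)$, and take
$\mathcal B$ from Lemma \ref{extend} for the function $h\pi$.
Divide $\Theta$ into finitely many sets $\Theta_i$ with at most one
point in each fibre, and add these to $\mathcal B$. Put
\[
G=\{(x,p)\in\Sigma\times P:\ x\in\Theta\ \text{ or }\ p=\varphi(x)\},
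\]
and define $e:G\to\Sigma$ and $g:G\to Y\times P$ by $e(x,p)=x$ and
$g(x,p)=(\pi(x),p)$. The set $G$ is closed in $\Sigma\times P$, so it
is a proper family. By (a) and (b), $g$ has finite fibres.
Lemma \ref{finite} gives a trivialisation of $G$ which respects $g$ and
$h\pi e$ and preserves $e^{-1}(B)$ for all $B\in\mathcal B$.

This trivialisation respects $e$, because $e$ is injective over
$\Sigma\setminus\Theta$ and each $e^{-1}(\Theta_i)$ is preserved.
By Lemma \ref{descent} it induces a trivialisation $\tau$ of $\Sigma$.
Then $\tau$ preserves the members of $\mathcal B$, respects $h\pi$, and
respects $(\pi,\varphi)$ on $\Sigma\setminus\Theta$.
Extend $\tau$ to $X$ by Lemma \ref{extend}.

Let $x\ne x'$ have the same image $y$ under $\pi$. If $y\in\Gamma$,
then $\pi(\tau_tx)=\pi(\tau_tx')$ by Lemma \ref{curve}.
If $y\notin\Gamma$, the same equality follows from (c), since $\tau$
respects $(\pi,\varphi)$ on $\Sigma\setminus\Theta$.
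\end{proof}

\section{Constructions on the generic fibre.}

\subsection{Varieties and real families.}\label{generic}
Let $\bb N$ be the smooth locus of the Zariski closure of $N$ in the
scheme $\mathbb A^m_{\R}$, so that $\bb N(\R)=N$. By \cite{Hi},
$\bb N$ is the complement of a divisor $\bb H$ in a smooth projective
variety $\overline{\bb N}$. Put $\overline N=\overline{\bb N}(\R)$.

Let $Q\subset\R^a$ be a Nash open simplex. Its Zariski closure $\bb B$
is irreducible of dimension $\dim Q$, and is unchanged by shrinking.
Let $\K=\R(\bb B)$. By clearing denominators, finitely many varieties
and morphisms over $\K$ extend over a smooth dense open set
$\bb B_0\subset\bb B$. If $\bb B_0$ is small enough, the extensions
inherit the following properties \cite[\S\S 8, 9, 17]{EGA}:
projectivity, smoothness and dimension of fibres over the base;
inclusions between subvarieties and their preimages; identities between
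morphisms; and being an immersion, an isomorphism, a quasi-finite
morphism or the blowing-up of a given centre. Normal crossings are also
inherited, since they amount to smoothness of all the intersections,
with the expected dimensions.

After shrinking, $Q$ is open in the manifold $\bb B_0(\R)$.
The \emph{real family} of a $\K$-variety $\bb X$ is the set of real
points of its extension which lie over $Q$. We denote it by the
corresponding light letter $X$. It is semialgebraic, as real projective
space is affine, and it is proper if $\bb X$ is projective. If $\bb X$
is smooth, then $X\to Q$ is a Nash submersion.

Conversely, let $A\subset N\times Q$ be semialgebraic with all fibres
of dimension $d\ge 0$. Its Zariski closure in $\bb N\times\bb B$ has
dimension $d+\dim Q$, and has fibres of dimension at least $d$ over all
points of $Q$. So its generic fibre is a closed subvariety of
$\bb N_{\K}$ of dimension $d$. We call this the \emph{variety of} $A$,
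and use the Zariski closure as its extension. Its real family is the
restriction, to the shrunken $Q$, of the Zariski closure of $A$ in
$N\times Q$.

\subsection{Nash trivial simultaneous resolution.}
Let $\bb V$ be the variety of such a set $A$. Let $\bb T\subset\bb V$
be the locus where $\bb V$ is not smooth of dimension $d$. Then
$\dim\bb T<d$. By a \emph{resolution of} $\bb V$ we mean any
$\Pi:\bb M\to\overline{\bb N}_{\K}$, with its $\bb X$ and $\bb D$,
which satisfies the conclusion of Theorem \ref{hironaka} for
\[
\bb U=\bb N_{\K}\setminus\bb T,\qquad \bb Y=\bb V\setminus\bb T.
\]
Passing to real families, put $\mathcal M=\Pi^{-1}(N\times Q)\subset M$
and $V'=X\cap\mathcal M$.

\begin{lem}\label{resolution}
After shrinking $Q$, the mapping $\Pi:\mathcal M\to N\times Q$ is an
algebraic, Nash trivial simultaneous resolution of $V$ with strict
transform $V'$. It is an isomorphism over the complement of $T$, and
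$\Pi(V')=MV$. The Nash trivialisation can be chosen to preserve
$\Pi^{-1}(T)$ and $\Pi^{-1}(V)$.
\end{lem}

\begin{proof}
By \S\ref{generic}, $\Pi$ is a composite of blowings-up with smooth
algebraic centres, it is an isomorphism over $(N\times Q)\setminus T$,
and $\dim T_t<d$. Theorem \ref{fks} gives a Nash trivialisation of the
proper family $M$ which preserves $X$ and every $D_i$.
Both $\Pi^{-1}(\bb H_{\K})$ and the critical locus of $\Pi$ are
divisors contained in $\bb D$, hence unions of some of the $\bb D_i$.
So the trivialisation preserves $\mathcal M$, and also $V'$,
$\Pi^{-1}(T)=D\cap\mathcal M$ and $\Pi^{-1}(V)=V'\cup\Pi^{-1}(T)$.
In particular the non-empty intersections of $V'$ and the divisors in
$\mathcal M$ map onto $Q$, and they do so submersively.

Finally, $V\setminus T$ is a manifold of dimension $\dim V$ and
$\dim T<\dim V$, so the closure of $V\setminus T$ is $MV$.
By normal crossings, $\Pi^{-1}(V\setminus T)=X\setminus D$ is dense in
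$V'$. Since $\Pi$ is proper, $\Pi(V')=MV$.
\end{proof}

\subsection{Mappings from a smooth surface.}
The next lemma takes the place of flattening. It rests on the classical
fact that an algebraic extension of valued fields has an algebraic
residue extension.

\begin{lem}\label{surface}
Let $\pi:\bb\Sigma\to\bb Z$ be a surjective morphism of projective
$\K$-varieties. Suppose that $\bb\Sigma$ is a smooth surface, each
component of which has a $2$-dimensional image. Then there are a
rational mapping $\psi:\bb Z\dashrightarrow(\mathbb P^1)^l$ and a
finite set $\bb\Theta$ of closed points of $\bb\Sigma$ such that
$\psi\pi$ extends to a morphism $\varphi$ on
$\bb\Sigma\setminus\bb\Theta$, and $(\pi,\varphi)$ is quasi-finite.
\end{lem}

\begin{proof}
Since $\pi$ is quasi-finite on a dense open set, it contracts only
finitely many irreducible curves. Let $\bb C$ be one of them, and
$\bb Z_1$ the image of the component of $\bb\Sigma$ containing it.
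The local ring $\mathcal O$ of $\bb\Sigma$ along $\bb C$ is a discrete
valuation ring with residue field $\K(\bb C)$. Choose $u\in\mathcal O$
whose residue is transcendental over $\K$. There is a non-trivial
relation $\sum a_iu^i=0$ with $a_i\in\K(\bb Z_1)$. Dividing by a
coefficient of least valuation, we may assume that all the $a_i$ lie in
$\mathcal O$ and that one of them is $1$. If all their residues were
algebraic over $\K$, the residue of $u$ would be algebraic too.
So some $a_i$ is non-constant on $\bb C$. Call it $\psi_{\bb C}$, and
extend it by zero to the other components of $\bb Z$.

Let $\psi=(\psi_{\bb C})_{\bb C}$. A rational mapping from a smooth
surface to a projective variety is a morphism outside a finite set;
this gives $\bb\Theta$ and $\varphi$. No curve is contracted by both
$\pi$ and $\varphi$, so $(\pi,\varphi)$ is quasi-finite.
\end{proof}

\section{Proof of the main theorem.}

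By induction on the dimension of the semialgebraic set $J$, it is
enough to take a Nash open simplex $Q\subset J$ and prove the
assertions after shrinking it finitely many times.
By Theorem \ref{hardt} we may assume that $V=F_Q^{-1}(0)$ is a trivial
family and that $d$ and $c$ are constant. If $V$ is empty there is
nothing to prove. Otherwise let $\bb V$ be the variety of $V$, and take
a resolution $\Pi$ of it. Lemma \ref{resolution} gives the Nash trivial
simultaneous resolution.

\subsection{Assertions (1)--(3).}
We claim that
\begin{equation}\label{dimT}
\dim T_t\le\min(d-1,c).
\end{equation}
Only the case $c<d$ needs proof. In this case
$f_t^{-1}(0)\setminus S(f_t)$ is a manifold of dimension $d$, so
$d=n-k$. Let $(x,t)\in V$ with $x\notin S(f_t)$. Near this point the
subscheme $\{F=0\}$ of $\bb N\times\bb B_0$ is smooth over $\bb B_0$ of
relative dimension $d$, and $V$ is a manifold of dimension $d+\dim Q$.
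Hence the subscheme coincides there with the Zariski closure of $V$,
and $(x,t)\notin T$. This proves \eqref{dimT}.

In case (1), $T$ is empty. So $\Pi:\mathcal M\to N\times Q$ is a Nash
diffeomorphism, and it transfers the Nash trivialisation $\tau$ of
Lemma \ref{resolution} to $(N\times Q,V)$.

In case (2), we may assume that $T$ is the product of a finite set
and $Q$. For $x\in\Pi^{-1}(T)$, the mapping $t\mapsto\Pi(\tau_tx)$ is a
continuous section of $T$, so it is determined by any one of its
values. As $\Pi$ is injective elsewhere on $\mathcal M$, the Nash
trivialisation $\tau$ respects $\Pi$, and it descends by
Lemma \ref{descent} (cf.\ \cite{FKS,K0}).

In case (3), apply Lemma \ref{curve} to $\Pi:M\to\overline N\times Q$
and $\Gamma=T$. By Lemma \ref{param}, some trivialisation of $M$
respects $h\Pi$ and preserves $X$, the $D_i$ and the
$\Pi^{-1}(\Gamma_i)$. Its restriction to $\mathcal M$ respects $\Pi$
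and preserves $\Pi^{-1}(V)$. It descends by Lemma \ref{descent}.

\subsection{Assertion (4).}
Let $d=3$.

\medskip
\noindent\emph{Step 1. The filtration.}
For $x\in V$, let $\delta(x)$ be the local dimension at $x$ of the
fibre through $x$. Since $V$ is a trivial family, its local dimension
at $x$ is $\delta(x)+\dim Q$. Let $3=d_0>\dots>d_r$ be the values of
$\delta$. The set $A_j=\{\delta\le d_j\}$ is semialgebraic and open in
$V$, and its fibres have dimension $d_j$. Let $\bb V^{(j)}$ be its
variety, with $\bb V^{(0)}=\bb V$, and $V^{(j)}$ the real family. Then
$A_j\subset V^{(j)}\subset V$ and $\dim V^{(j)}=d_j+\dim Q$, whence
\[
\{\delta=d_j\}\subset MV^{(j)}\subset\{\delta\ge d_j\}.
\]
So $\bigcup_{i\le j}MV^{(i)}=\{\delta\ge d_j\}$. For $j=r$ this is $V$,
and for $j<r$ its complement in $V^{(j)}$ is $A_{j+1}$. Thus
$V=V^{(0)}\supset\dots\supset V^{(r)}$ is a compatible filtration, and
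it remains one after shrinking.

Over $Q\cap\bb B_0$ we have $\delta=3$ outside $T$, that is,
$A_1\subset T$. Hence
\begin{equation}\label{inT}
\bb V^{(j)}\subset\bb T\qquad(j\ge 1).
\end{equation}

\medskip
\noindent\emph{Step 2. Separation of exceptional surfaces.}
Write $\bb X_0\subset\bb M$ for the smooth 3-fold given by the
resolution $\Pi$ of $\bb V$. The irreducible components of
$\bb X_0\cap\bb D$ are smooth surfaces. Call one of them \emph{large}
if its image under $\Pi$ has dimension 2.

Suppose that two large components meet. Their intersection is a smooth
curve. Near any of its points there are coordinates $(x_1,x_2,x_3,y)$
on $\bb M$, with $y=(y_1,\dots,y_{n-3})$, in which
$\bb X_0=\{y=0\}$, $\bb D\subset\{x_1x_2x_3=0\}$, and the curve is
$\{x_1=x_2=0,\ y=0\}$. Blowing up $\bb M$ along this curve keeps the
normal crossings, so it gives another resolution of $\bb V$.
It separates the two components. The new components are not large,
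since they lie over the curve. After finitely many such steps we may
assume that the large components are pairwise disjoint.

\medskip
\noindent\emph{Step 3. The hypotheses of the criterion.}
For $j\ge 1$ take any resolution of $\bb V^{(j)}$, and let $\bb X_j$ be
the resulting smooth projective variety of pure dimension $d_j\le 2$.
Together the resolutions give a morphism
\[
\pi:\bb X=\bb X_0\sqcup\bb X_1\sqcup\dots\sqcup\bb X_r
\longrightarrow\overline{\bb N}_{\K}.
\]
By \eqref{inT}, the preimage of $\bb T\cup\bb H_{\K}$ is
\[
\bb E=(\bb X_0\cap\bb D)\sqcup\bb X_1\sqcup\dots\sqcup\bb X_r,
\]
and $\pi$ maps $\bb X\setminus\bb E$ isomorphically onto
$\bb V\setminus\bb T$. Let $\bb\Sigma$ be the union of the irreducible
components of $\bb E$ with 2-dimensional image. By Step 2 it is a
smooth surface, or empty. Apply Lemma \ref{surface} to
$\bb\Sigma\to\bb Z=\pi(\bb\Sigma)$. Let $\bb\Gamma$ be the union of the
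images of the other components of $\bb E$, the set $\pi(\bb\Theta)$,
and the complement in $\bb Z$ of a dense open set on which $\psi$ is a
morphism. Then $\dim\bb\Gamma\le 1$.

Pass to real families, with $Y=\overline N\times Q$ and
$P=(\R P^1)^l$. Conditions (a) and (b) of Proposition \ref{criterion}
hold by \S\ref{generic}. To check (c), let $x\ne x'$ have the same
image $y\notin\Gamma$. Then both points lie in $E$. By the choice of
$\Gamma$ they lie in $\Sigma\setminus\Theta$, and
$\varphi(x)=\psi(y)=\varphi(x')$.

\medskip
\noindent\emph{Step 4. Descent.}
By Proposition \ref{criterion}, some trivialisation $\tau$ of $X$
respects $\pi$ and preserves each
$V_j'=X_j\cap\pi^{-1}(N\times Q)$. By Lemma \ref{resolution}, $V_j'$ is
the strict transform of $V^{(j)}$ under an algebraic simultaneous
resolution, and $\pi(V_j')=MV^{(j)}$. Hence
\[
\pi:V_0'\sqcup\dots\sqcup V_r'\longrightarrow\bigcup_jMV^{(j)}=V
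\]
is proper and surjective. By Lemma \ref{descent}, $\tau$ induces a
trivialisation $\sigma$ of $V$. For every $j$, the trivialisation
$\sigma$ preserves $MV^{(j)}$, and on the whole of $MV^{(j)}$ it is
induced by $\tau|_{V_j'}$. So $\sigma$ is a Blow-semialgebraic
trivialisation consistent with the filtration of Step 1.
This proves (4), and the Main Theorem. \qed

\end{document}
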